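\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsthm,amsmath,amssymb,enumitem,tikz,hyperref}

\title{A short proof of the stability of cut loci\\ in the Brownian map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\g}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ee}{{\bf e}}
\newcommand{\PP}{{\bf p}}

\begin{document}
\maketitle

\begin{abstract}
Angel, Kolesnik and Miermont proved that moving a typical point of the
Brownian map slightly changes its cut locus only near that point, and
that any two cut loci agree off a closed, nowhere dense null set. We
give a short proof of these theorems, and of their counterparts for
geodesic nets.

The main step is to find one point that lies on every geodesic from a
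small neighbourhood of the root to the outside of a larger one. We do
this by cutting the coding interval at two typical times. The only
topological tools are compactness and the connectedness of an interval.
In particular, we do not use that the Brownian map is a sphere.
\end{abstract}

\section{Introduction}\label{S_intro}

The \emph{Brownian map} $(M,d)$ is the random compact geodesic space to
which large random planar maps converge after rescaling, by the theorems
of Le Gall~\cite{LG13} and Miermont~\cite{M13}. It carries a root $\rho$
and a volume measure $\lam$. Le Gall~\cite{LG10} determined all
geodesics from $\rho$, and hence from $\lam$-almost every point.

Angel, Kolesnik and Miermont~\cite{AKM} went on to control the geodesics
from \emph{all} points near a typical point, exceptional ones included.
Their main result, Theorem~\ref{T_cut-cts} below, is the continuity of
the cut locus. In this note we derive it from Le Gall's description of
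geodesics by a much shorter argument. Theorems~\ref{T_cut-cts}--\ref{T_baire}
and Proposition~\ref{P_conf} are all due to~\cite{AKM}. What is new here
is the proof of Proposition~\ref{P_conf}, from which the theorems follow
quickly.

\subsection{Cut loci}

A \emph{geodesic} is an isometric image of a compact interval, and its
\emph{interior} is what remains when its endpoints are removed. We write
$B(x,\eps)$ for open balls.

\begin{defn}
The \emph{(strong) cut locus} $C(x)$ of $x\in M$ consists of the points
$y\ne x$ that are reached from $x$ by two geodesics having, in some
neighbourhood of $y$, only $y$ in common.
\end{defn}

\begin{thm}[{\cite[Theorem 5]{AKM}}]\label{T_cut-cts}
Almost surely, $\lam$-almost every $x\in M$ has the following property.
Each neighbourhood $N$ of $x$ contains a neighbourhood $N'$ of $x$ such
that $C(x')-N=C(x)-N$ for every $x'\in N'$.
\end{thm}

\begin{thm}[{\cite[Theorem 4]{AKM}}]\label{T_cut-nwd}
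Almost surely, for every pair $x,y\in M$, the symmetric difference of
$C(x)$ and $C(y)$ lies in a closed, nowhere dense, $\lam$-null set.
\end{thm}

\subsection{Geodesic nets}

The same argument applies to the points inside geodesics.

\begin{defn}
The \emph{geodesic net} $G(x)$ of $x\in M$ is the union of the interiors
of all geodesics starting at $x$.
\end{defn}

\begin{thm}[{\cite[Theorems 1 and 2]{AKM}}]\label{T_net}
Theorems~\ref{T_cut-cts} and~\ref{T_cut-nwd} hold with $G$ in place
of $C$.
\end{thm}

\begin{thm}[{\cite[Theorems 3 and 6]{AKM}}]\label{T_baire}
Almost surely, $\bigcup_{x\in M}(G(x)\cup C(x))$ is a countable union of
nowhere dense sets.
\end{thm}

\subsection{Confluence points}

All four theorems rest on the following statement.

\begin{pro}[{\cite[Proposition 12]{AKM}}]\label{P_conf}
Almost surely, $\lam$-almost every $x\in M$ has the following property.
Each neighbourhood $N$ of $x$ contains an open neighbourhood $N'$ of $x$
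and a point $x_0\notin N'$ such that $x_0$ lies on every geodesic from a
point of $N'$ to a point of $M-N$.
\end{pro}

The proof in~\cite[Section 3]{AKM} treats one geodesic $\g$ from $x$ at
a time. It identifies $M$ with the sphere and straightens $\g$ by the
Jordan--Sch\"onflies theorem. On each side of $\g$ it builds a geodesic
between typical points that shares a long piece with $\g$. The Jordan
curve theorem then shows that geodesics converging to $\g$ eventually
contain that piece, and two compactness arguments make this uniform in
$\g$. Gwynne, Pfeffer and Sheffield~\cite{GPS} prove the analogue in
Liouville quantum gravity by a related method. Miller and Qian~\cite{MQ}
prove a much stronger, quantitative confluence theorem for all geodesics
of the Brownian map, by a long analysis of its breadth-first
exploration.

Our proof treats all geodesics at once, with a single barrier. We split
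the interval that codes $M$ into two closed sets, at two typical times.
A geodesic that starts near $\rho$ and leaves $N$ has to visit a point
that is coded by a time in each set. Two times can code the same point
for only two reasons. In one case the point lies on one of two fixed
geodesics to $\rho$, and the triangle inequality forces a visit to
$x_0$. In the other case it lies in a compact set that no geodesic from
$\rho$ passes through, and this is ruled out by taking a limit.

This argument, which is all of Section~\ref{S_near}, takes the place of
Lemmas 23--25 of~\cite{AKM} and the covering argument that accompanies
them. It needs no planar topology, no uniqueness of geodesics between
typical points, and no notion of convergence of geodesics. Its inputs
are among the preliminaries of~\cite{AKM}. It bypasses the stability of
sub-segments~\cite[Proposition 14]{AKM}, and we do not reprove that
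statement or the results of~\cite{AKM} on geodesic networks.

Two of the ideas we use come from earlier work. That a geodesic with
typical endpoints captures other geodesics which touch it is the
mechanism of~\cite{AKM}, used again in~\cite{MQ}. Regions bounded by two
simple geodesics and a branch of the coding tree are also familiar.
Bettinelli~\cite{B16}, for example, uses them to trap geodesics to the
root of a Brownian surface.

\section{Preliminaries}\label{S_prelims}

We state the published facts that we use, labelled (A)--(E), and draw
two easy consequences. Nothing in this section is new.

\subsection{The Brownian map}

We use the coding that starts at the root, as
in~\cite[Section 2.4]{LG10}. Thus $(\ee,Z)$ is the pair formed by a
normalized Brownian excursion and the head of the Brownian snake that it
drives, re-rooted at the time of the minimal label. Both $\ee$ and $Z$
are continuous on $[0,1]$, vanish at $0$ and $1$, and are positive in
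between. For $f\in\{\ee,Z\}$ put
\[
d_f(a,b)=f_a+f_b-2\min_{[a\wedge b,\,a\vee b]}f,
\]
and write $a\sim_f b$ if $d_f(a,b)=0$. These are closed equivalence
relations.

Let $D^*$ be the largest pseudo-distance on $[0,1]$ that is at most
$d_Z$ and vanishes on pairs $a\sim_\ee b$. Then $(M,d)$ is the metric
quotient of $([0,1],D^*)$. We write $\PP:[0,1]\to M$ for the projection,
$\rho=\PP(0)=\PP(1)$, and $\lam$ for the image of Lebesgue measure under
$\PP$. The following hold almost surely.

\begin{enumerate}[label=(\Alph*)]
\item $(M,d)$ is a compact geodesic space, $\PP$ is continuous, and
$d(\rho,\PP(t))=Z_t$ for all $t$. The measure $\lam$ has full support
and no atoms.
\item $\PP(a)=\PP(b)$ if and only if $a\sim_\ee b$ or $a\sim_Z b$.
\item If $a\in(0,1)$, $a\sim_\ee b$ and $a\sim_Z c$, then $a=b$ or
$a=c$.
\end{enumerate}

For (A), see~\cite{LG07,LG10}. Fact (C) is Lemma 3.2 of Le Gall and
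Paulin~\cite{LGP08}, and (B) is~\cite[Theorem 3.4]{LG07} combined with
(C). The limiting metric studied in~\cite{LG07,LG10} was identified with
$D^*$ in~\cite{LG13,M13}.

We also use invariance under re-rooting~\cite[Theorem 8.1]{LG10}.

\begin{enumerate}[label=(\Alph*),start=4]
\item If $U$ is uniform on $[0,1]$ and independent of $(\ee,Z)$, then
the pointed metric spaces $(M,d,\PP(U))$ and $(M,d,\rho)$ have the same
law.
\end{enumerate}

So a property of pointed metric spaces that almost surely holds at
$\rho$ almost surely holds at $\lam$-almost every
point.\footnote{The property need not be Borel. The image of a Borel set
of codings of full probability is analytic in the pointed
Gromov--Hausdorff space, so it contains a Borel set of full probability.
Apply (D) and Fubini's theorem to that set.}

\subsection{Simple geodesics}

For $t\in[0,1]$ define
\[
\Gamma_t(r)=\PP\big(\max\{a\le t:Z_a=r\}\big),\qquad 0\le r\le Z_t,
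\]
and let $\g_t$ be the image of $\Gamma_t$. By Le
Gall~\cite[Theorems 7.4 and 7.6]{LG10}, the following holds almost
surely.

\begin{enumerate}[label=(\Alph*),start=5]
\item Each $\Gamma_t$ is a unit-speed geodesic from $\rho$ to $\PP(t)$,
and every geodesic from $\rho$ is of this form.
\end{enumerate}

Observe that, for $a\le b$,
\begin{equation}\label{E_merge}
\Gamma_a(r)=\Gamma_b(r)\qquad\text{whenever }0\le r\le\min_{[a,b]}Z.
\end{equation}
Indeed, both sides are $\rho$ when $r=0$. For $r$ below the minimum,
the last visits of $Z$ to $r$ before $a$ and before $b$ are the same.
The remaining value of $r$ follows by continuity.

The next fact is part of the picture in~\cite{LG10}.

\begin{lem}\label{L_tree}
Almost surely, if $a\in(0,1)$ and $a\sim_\ee b$ for some $b\ne a$, then
$\PP(a)\notin G(\rho)$.
\end{lem}

\begin{proof}
Otherwise, by (E), $\PP(a)=\Gamma_t(r)$ with $0<r<Z_t$. Let $c<t<c'$ be
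the nearest times on either side of $t$ at which $Z$ equals $r$. Then
$c\sim_Z c'$ and $\PP(c)=\PP(a)$. By (B), either $a\sim_\ee c$ or
$a\sim_Z c$. In the first case (C) fails at $c$, and in the second it
fails at $a$.
\end{proof}

\subsection{Confluence at the root}

\begin{defn}
A point $x\in M$ is \emph{typical} if the following hold.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item For each non-empty closed set $K$ not containing $x$, some point
$z\ne x$ lies on every geodesic from $x$ to a point of $K$.
\item If $y\ne z$ and $z$ lies on every geodesic from $x$ to $y$, then
$z$ lies on every geodesic from $x$ to $y'$, for all $y'$ close enough
to $y$.
\end{enumerate}
\end{defn}

A typical point is never in the interior of a geodesic, since (i) would
fail with $K$ the pair of endpoints.

Both conditions concern only geodesics that start exactly at $x$. The
first is a form of Le Gall's confluence of
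geodesics~\cite[Corollary 7.7]{LG10}, and the second is a form
of~\cite[Lemma 18]{AKM}. We include the proofs.

\begin{lem}\label{L_typical}
Almost surely, $\rho$ is typical, and so is $\lam$-almost every point.
\end{lem}

\begin{proof}
By (D), we need only consider $\rho$.

(i) The compact set $\PP^{-1}(K)$ lies in some interval
$[a,b]\subset(0,1)$. Put $r=\min_{[a,b]}Z>0$. By (E) and
\eqref{E_merge}, we can take $z=\Gamma_a(r)$.

(ii) If this fails, then by (E) there are times $t_n$ with
$\PP(t_n)\to y$ and $z\notin\g_{t_n}$. We may assume that $t_n\to t$.
Then $\PP(t)=y$, so $z=\Gamma_t(r)$ for some $r<Z_t$. For large $n$ we
have $Z>r$ between $t$ and $t_n$, and \eqref{E_merge} gives
$z\in\g_{t_n}$, a contradiction.
\end{proof}

\section{Confluence near the root}\label{S_near}

\begin{proof}[Proof of Proposition~\ref{P_conf}]
By (D), we may take $x=\rho$. Fix a realization for which (A)--(C), (E)
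and Lemmas~\ref{L_tree} and~\ref{L_typical} hold. Given $N$, choose
$\eps>0$ with $B(\rho,2\eps)\subset N$.

By Lemma~\ref{L_typical}, Lebesgue-almost every time codes a typical
point. So we can choose $0<s<t<1$ such that $\PP(s)$ and $\PP(t)$ are
typical and, writing
\[
I=[s,t],\qquad J=[0,s]\cup[t,1],
\]
we have $Z\le\eps$ on $J$. The closed sets $\PP(I)$ and $\PP(J)$ cover
$M$. Moreover, $\rho\notin\PP(I)$ and $\PP(J)\subset N$. By property (i)
of $\rho$, there is a point $x_0\ne\rho$ that lies on every geodesic
from $\rho$ to a point of $\PP(I)$. In particular $x_0\in\g_s$, so
$d(\rho,x_0)\le\eps$ and $x_0\in N$. See Figure~\ref{F_barrier}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[gray!15] (0,0) ellipse (2 and 1.4);
\draw[thick] (0,0) -- (2,0);
\draw[thick] (2,0) arc (0:150:2 and 1.4);
\draw[thick] (2,0) arc (0:-150:2 and 1.4);
\draw[thick,dashed] (-1.732,0.7) arc (150:210:2 and 1.4);
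\draw[thick,dotted] (0,0.35) -- (1,1.212) -- (3,1.7);
\foreach \q in {(0,0),(1.1,0),(0,0.35),(1,1.212),(3,1.7),(-1.732,0.7),(-1.732,-0.7)}
  \fill \q circle (1.3pt);
\node[below] at (0,0) {$\rho$};
\node[below] at (1.1,0) {$x_0$};
\node[left] at (0,0.35) {$x_n$};
\node[above] at (1,1.25) {$z_n$};
\node[right] at (3,1.7) {$y_n$};
\node[below] at (2.3,1.5) {$\eta_n$};
\node[above left] at (-1.732,0.7) {$\PP(s)$};
\node[below left] at (-1.732,-0.7) {$\PP(t)$};
\node[above] at (-0.5,1.36) {$\g_s$};
\node[below] at (-0.5,-1.36) {$\g_t$};
\node at (-0.6,-0.7) {$\PP(J)$};
\node at (2.7,-0.7) {$\PP(I)$};
\end{tikzpicture}
\caption{A geodesic $\eta_n$ that avoids $x_0$ must meet $\g_s\cup\g_t$
beyond $x_0$ (Case 1) or the dashed branch of the tree coded by $\ee$
(Case 2). The proof does not rely on the picture.}
\label{F_barrier}
\end{figure}

We claim that $N'=B(\rho,\delta)$ works for some
$\delta\in(0,d(\rho,x_0))$. If not, there are points $x_n\to\rho$ and
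$y_n\notin N$, and geodesics $\eta_n$ from $x_n$ to $y_n$ that avoid
$x_0$. For large $n$, we have $x_n\notin\PP(I)$ and $y_n\notin\PP(J)$.
Being connected, $\eta_n$ then contains a point of $\PP(I)\cap\PP(J)$,
say
\[
z_n=\PP(a_n)=\PP(b_n),\qquad a_n\in I,\quad b_n\in J.
\]
By (B), after passing to a subsequence, we are in one of two cases.

\medskip\noindent
\emph{Case 1: $a_n\sim_Z b_n$ for all $n$.}
Every geodesic from $\PP(s)$ or $\PP(t)$ to $\rho$ contains $x_0$. By
property (ii) of these two points, we can fix $n$ so large that every
geodesic from either of them to $x_n$ contains $x_0$.

Either $b_n\le s\le a_n$ or $a_n\le t\le b_n$. We assume the former and
put $u=\PP(s)$; in the latter case, replace $s$ with $t$. Since
$a_n\sim_Z b_n$, we have $Z\ge Z_{a_n}$ between $s$ and $a_n$. Hence, by
\eqref{E_merge},
\[
z_n=\Gamma_{a_n}(Z_{a_n})=\Gamma_s(Z_{a_n})\in\g_s.
\]
As $z_n\in\PP(I)$, the part of $\g_s$ from $\rho$ to $z_n$ contains
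$x_0$. As $z_n\in\eta_n$, we have $z_n\ne x_0$. So $\g_s$, followed from
$u$, reaches $z_n$ strictly before $x_0$, and
\begin{align*}
d(u,x_n)&=d(u,x_0)+d(x_0,x_n)\\
&=d(u,z_n)+d(z_n,x_0)+d(x_0,x_n)\ \ge\ d(u,z_n)+d(z_n,x_n).
\end{align*}
Therefore the path that follows $\g_s$ from $u$ to $z_n$, and then
$\eta_n$ from $z_n$ to $x_n$, is a geodesic. It avoids $x_0$, contrary
to the choice of $n$.

\medskip\noindent
\emph{Case 2: $a_n\sim_\ee b_n$ for all $n$.}
Along a further subsequence, $a_n\to a\in I$, $b_n\to b\in J$ and
$y_n\to y$. Then $a\sim_\ee b$, and $z_n\to z=\PP(a)=\PP(b)$. Since
$z_n\in\eta_n$, we obtain in the limit
\[
d(\rho,y)=d(\rho,z)+d(z,y).
\]
Moreover, $0<d(\rho,z)\le\eps$ and $d(\rho,y)\ge2\eps$. So $z$ is in the
interior of a geodesic from $\rho$ to $y$. By Lemma~\ref{L_tree}, this
forces $a=b$, and so $a\in I\cap J=\{s,t\}$. But then $z$ is a typical
point in the interior of a geodesic, which is impossible.
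\end{proof}

\section{Proof of main results}\label{S_proofs}

The deductions in this section are those of~\cite[Section 4]{AKM},
arranged so that cut loci and geodesic nets are treated together. Let
$T$ be the set of points with the property in Proposition~\ref{P_conf}.
Almost surely, it has full measure and is therefore dense.

\subsection{Cut loci and geodesic nets}

\begin{lem}\label{L_local}
Let $V\subset M$ be open, and suppose that a point $z\notin V$ lies on
every geodesic from $x$ to a point of $V$. Then
\[
C(x)\cap V=C(z)\cap V\qquad\text{and}\qquad G(x)\cap V=G(z)\cap V.
\]
\end{lem}

\begin{proof}
For $y\in V$ we have $d(x,y)=d(x,z)+d(z,y)$. So the geodesics from $x$
to $y$ are exactly the concatenations of a geodesic from $x$ to $z$ with
one from $z$ to $y$. Only the second part meets the ball $B(y,d(y,z))$,
and the first identity follows.

Next, let $y\in V$ be in the interior of a geodesic from $x$ or from
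$z$. Shorten this geodesic so that $y$ is still interior and the part
beyond $y$ lies in $V$. If it starts at $x$, then it visits $z$ before
$y$, so $y\in G(z)$. If it starts at $z$, then it extends back to $x$,
so $y\in G(x)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T_cut-cts}, \ref{T_cut-nwd} and~\ref{T_net}]
Let $F$ stand for either $C$ or $G$.

Let $x\in T$ and let $N$ be a neighbourhood of $x$. Apply
Proposition~\ref{P_conf} to a closed ball $N_1\subset N$ centred at $x$,
obtaining $N'\subset N_1$ and $x_0\in N_1$. Lemma~\ref{L_local}, with
$V=M-N_1$, gives $F(x')-N=F(x_0)-N$ for all $x'\in N'$, including
$x'=x$. This proves the continuity statements.

Now let $x,y\in M$ be arbitrary. For each $u\in T-\{x,y\}$, apply
Proposition~\ref{P_conf} to the neighbourhood $M-\{x,y\}$ of $u$. We
obtain an open set $V_u\ni u$ and a point $u_0\notin V_u$ that lies on
every geodesic from $x$ or $y$ to a point of $V_u$. By
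Lemma~\ref{L_local},
\[
F(x)\cap V_u=F(u_0)\cap V_u=F(y)\cap V_u.
\]
The complement of $\bigcup_u V_u$ is closed. It is null because $\lam$
has no atoms, and hence nowhere dense because $\lam$ has full support.
\end{proof}

\subsection{Geodesic stars}

\begin{proof}[Proof of Theorem~\ref{T_baire}]
For $k\ge1$, let $O_k$ be the union over $u\in T$ of the sets $N'$ that
Proposition~\ref{P_conf} gives for $N=B(u,1/k)$. This set is open and
dense. If $w\in O_k$, then all geodesics from $w$ of length at least
$2/k$ share a point other than $w$. On the other hand, a point $w$ of
some $G(x)$ or $C(x)$ is the start of two geodesics of positive length
that meet only at $w$. Such a point is outside $O_k$ for large $k$, and
so lies in $\bigcup_k(M-O_k)$.
\end{proof}

\section{Related models}

Analogues of Proposition~\ref{P_conf} are known for Liouville quantum
gravity~\cite[Theorem 1.2]{GPS} and for the Poisson roads
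metric~\cite[Proposition 1]{BCK}. Bhatia and Kavvadias~\cite{BK} prove
strong confluence in the former. The proof in~\cite{GPS} includes a step
showing that geodesics from the centre of a filled metric ball avoid
certain points of its boundary, which is comparable to
Lemma~\ref{L_tree}.

The argument of Section~\ref{S_near} uses the law of $(\ee,Z)$ only
through (A)--(E). It relies on having the coding by two trees available
from the start. In Liouville quantum gravity, the corresponding
space-filling curve was constructed by Calegari and Gwynne~\cite{CG}
using the results of~\cite{GPS}, so we do not claim a new proof in that
setting.

\end{document}
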